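# Sparsity-dependent convergence rates for the Randomized Sparse Kaczmarz method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Randomized Sparse Kaczmarz method converges linearly in expectation. Its known explicit rate, however, is the same for exact and inexact steps, and is exponentially close to one for Gaussian matrices with proportionally more columns than rows. We first improve this rate for every consistent system, and show that the regularization parameter contributes only an additive term to the iteration count. We then consider $s$-sparse solutions and Gaussian $m\times n$ matrices with $s\log(en/s)\lesssim m\le n/2$. Up to factors logarithmic in $n/m$, the method gains a digit of accuracy every $\Theta(n)$ iterations with inexact steps, and every $O(m)$ iterations with exact steps. Finally we allow arbitrarily many rows. If the nonzero entries are comparable to the regularization parameter, the exact-step method reaches accuracy $\epsilon$ in $s\cdot\operatorname{polylog}(n/\epsilon)$ iterations, without being given $s$.

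## 1 Introduction

We study the number of iterations that the Randomized Sparse Kaczmarz method needs to find a sparse solution of a linear system. Let $A\in\mathbb R^{m\times n}$ have nonzero rows $a_i^T$, let $b\ne0$ lie in the range $\mathcal R(A)$, and let $\lambda>0$. The method goes back to [3, 4] and computes the solution $\hat x$ of

$$\min_{x\in\mathbb R^n} f(x):=\lambda\|x\|_1+\tfrac12\|x\|_2^2\quad\text{s.t.}\quad Ax=b. \tag{1}$$

It starts from $z_0=x_0=0$, draws independent indices $i_k$ with $\mathbb P[i_k=i]=p_i>0$, and sets

$$z_{k+1}=z_k-t_ka_{i_k},\qquad x_{k+1}=S_\lambda(z_{k+1}), \tag{2}$$

where $S_\lambda(z)=\operatorname{sign}(z)\max\{|z|-\lambda,0\}$ componentwise. The inexact variant (RSK) and the exact-step variant (ERSK) use, respectively,

$$t_k=\frac{\langle a_{i_k},x_k\rangle-b_{i_k}}{\|a_{i_k}\|_2^2}\qquad\text{and}\qquad t_k\in\operatorname*{argmin}_{t\in\mathbb R}\ \tfrac12\|S_\lambda(z_k-ta_{i_k})\|_2^2+tb_{i_k}.$$

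In case of a tie we take the minimizer of least modulus. For $\lambda=0$ both variants reduce to the method of Strohmer and Vershynin [5].

Schöpfer and Lorenz [1] proved that both variants converge linearly in expectation, with an unspecified factor. The journal version [2] uses an estimate of Lai and Yin [6] to obtain, for $p_i=\|a_i\|_2^2/\|A\|_F^2$, the factor

$$1-\frac{\tilde\sigma^2}{\|A\|_F^2}\cdot\frac{\xi}{2\xi+4\lambda}. \tag{3}$$

Here $\xi$ is the smallest modulus of a nonzero entry of $\hat x$, and $\tilde\sigma$ is the smallest positive singular value occurring among all column submatrices of $A$. Averaged, accelerated and momentum variants have been analysed since, see e.g. [7, 8, 9]. To our knowledge, their explicit rates still involve $\tilde\sigma$ or a similar minimum over submatrices.

The factor (3) does not account for the good behaviour of the method on sparse problems. If $A$ has no zero column, then $\tilde\sigma^2/\|A\|_F^2\le1/n$, however sparse $\hat x$ is. For Gaussian matrices with $n/m\to\gamma>1$, the number $\tilde\sigma$ is exponentially small in $m$ [10], so the resulting iteration bound is exponential. Nor does (3) reflect the advantage of exact steps observed in [1, 4].

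Let $\hat x$ have at most $s$ nonzero entries, and put $\kappa:=1+4\lambda/\xi$. We show that relative accuracy $\epsilon$ is reached in mean square after

$$\frac4\rho\Big(J+\log\frac1\epsilon\Big)\ \text{ steps},\qquad J:=1+2\log\frac{\|\hat x\|_2}{\xi}+\frac{4\lambda}{\xi}(2+\log s). \tag{4}$$

For every consistent system, with the probabilities used in (3), one can take $\rho\ge\tilde\sigma^2/\|A\|_F^2$ (Theorem 4.1). Our main results concern Gaussian matrices and $\lambda\ge\|\hat x\|_2/\sqrt s$. For $s\log(en/s)\lesssim m\le n/2$, Theorem 5.2 gives

$$\rho\gtrsim\frac1n\quad\text{for RSK},\qquad\qquad\rho\gtrsim\frac1{m\log^2(en/m)}\quad\text{for ERSK}.$$

It also shows that the first bound is sharp up to the factor $\log^2(en/m)$, which separates the two methods. For large $m$, including overdetermined systems, Theorem 5.5 shows that ERSK needs only $s\kappa\operatorname{polylog}(n\kappa/\epsilon)$ steps.

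Guarantees of a comparable kind are known for other row-action methods that take the sparsity as an input, namely Kaczmarz sweeps with hard thresholding [13] and multistage stochastic mirror descent [14]. The iteration (2) imposes no limit on the size of the support, and the main work below is to prove that its iterates are nevertheless sparse.

Section 2 collects basic facts, and Section 3 contains the error bounds. Arbitrary consistent systems are treated in Section 4 and Gaussian systems in Section 5.

## 2 Basic notions

We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|x\|_0$ for the number of nonzero entries of $x$, and $A_T$ for the submatrix with columns in $T$. By $\|a\|_{[q]}$ we denote the largest Euclidean norm of a subvector of $a$ with at most $q$ entries. The letters $c,C$ stand for positive absolute constants, which may change from line to line.

Let $\hat x\neq0$ be a solution of $Ax=b$ with support $S$, where $|S|\le s\le n$. We will say so when $\hat x$ is also required to solve (1). The optimality conditions state that $x$ minimizes $f$ on $\{x' : Ax'=Ax\}$ if and only if $x=S_\lambda(A^Ty)$ for some $y$.

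As in [1, 3], progress is measured by the Bregman distance from $x=S_\lambda(z)$ to $\hat x$, which we regard as a function of $z$:

$$D(z):=\tfrac12\|S_\lambda(z)\|^2-\langle z,\hat x\rangle+f(\hat x).$$

This function is convex and coercive, and its gradient $\nabla D(z)=x-\hat x$ is $1$-Lipschitz. Writing $z=x+\lambda u$ with $u\in\partial\|\cdot\|_1(x)$, we have

$$D(z)=\tfrac12\|x-\hat x\|^2+\lambda\sum_{j\in S}\big(|\hat x_j|-u_j\hat x_j\big)\ \ge\ \tfrac12\|x-\hat x\|^2. \tag{5}$$

The exact step minimizes $t\mapsto D(z_k-ta_{i_k})$. We abbreviate

$$D_k:=D(z_k),\qquad\Delta_k:=D_k-D_{k+1},\qquad d_k:=x_k-\hat x,\qquad r_k:=\langle a_{i_k},d_k\rangle .$$

The first part of the next lemma is standard. The second part says that an exact step depends only on the active coordinates of the row.

**Lemma 2.1.**

(a) *For RSK we have $r_k^2/(2\|a_{i_k}\|^2)\le\Delta_k\le r_k^2/\|a_{i_k}\|^2$.*

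(b) *For ERSK we have $\Delta_k\ge r_k^2/(2\|a_{i_k}\|_{[q]}^2)$ whenever $q\ge1$ and $\|x_k-x_{k+1}\|_0\le q$.*

*Proof.* Part (a) follows from the Lipschitz continuity of $\nabla D$ and the convexity of $D$. In (b), the exact step gives $\langle a_{i_k},d_{k+1}\rangle=0$. Since $D$ is convex with $1$-Lipschitz gradient,

$$\Delta_k\ge\langle d_{k+1},z_k-z_{k+1}\rangle+\tfrac12\|d_k-d_{k+1}\|^2=\tfrac12\|x_k-x_{k+1}\|^2 .$$

Moreover $|r_k|=|\langle a_{i_k},x_k-x_{k+1}\rangle|\le\|a_{i_k}\|_{[q]}\|x_k-x_{k+1}\|$. ∎

In particular, $D_k$ is nonincreasing for both methods, and $D_0=f(\hat x)$.

Several results will assume that

$$\|\hat x\|_0\le s\qquad\text{and}\qquad\|\hat x\|\le\lambda\sqrt s. \tag{6}$$

The second condition holds if $\lambda\ge\|\hat x\|_\infty$, which is the order of $\lambda$ recommended in [6]. Under (6) we have $f(\hat x)\le\frac32\lambda^2s$. Hence, by (5), $D(z)\le f(\hat x)$ and $x=S_\lambda(z)$ imply

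$$\|x-\hat x\|\le2\lambda\sqrt s,\qquad\|x\|\le3\lambda\sqrt s,\qquad\|z\|\le4\lambda\sqrt n. \tag{7}$$

## 3 Error bounds

We first compare $D$ with the Euclidean error, and then compare the Euclidean error with the residual. The first comparison is responsible for the factor of order $\kappa$ in [2, 6]. This factor is needed only in an intermediate range of errors.

**Lemma 3.1.** *Let $\psi(t):=\frac12t^2+2\lambda\min\{t^2/\xi,\ \sqrt s\,t\}$ for $t\ge0$. For $z\in\mathbb R^n$ and $d=S_\lambda(z)-\hat x$ we have*

$$D(z)\le\psi(\|d\|)\le\tfrac\kappa2\|d\|^2 .$$

*If $\|d\|<\xi$, then $D(z)=\frac12\|d\|^2$.*

*Proof.* Only indices in $W:=\{j\in S:\operatorname{sign}x_j\ne\operatorname{sign}\hat x_j\}$ contribute to the sum in (5), each at most $2|\hat x_j|$. For $j\in W$ we have $|d_j|\ge|\hat x_j|\ge\xi$. Thus $\sum_{j\in W}|\hat x_j|\le\min\{\|d\|^2/\xi,\sqrt s\|d\|\}$, and $W$ is empty if $\|d\|<\xi$. ∎

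**Definition 3.2.** Let $\hat x$ solve (1). The set

$$X:=\{S_\lambda(z): z\in\mathcal R(A^T),\ D(z)\le f(\hat x)\}$$

contains $\hat x$ and all iterates of both methods. We put

$$\mu:=\inf_{x\in X\setminus\{\hat x\}}\frac{\|Ax-b\|}{\|x-\hat x\|},\qquad N:=\max_{x\in X}\|x\|_0 .$$

**Lemma 3.3.** *We always have $\mu\ge\tilde\sigma$.*

*Proof.* For $w\in\mathcal R(A)$ let $x(w)$ minimize $f$ subject to $Ax=w$. For $\varsigma\in\{-1,0,1\}^n$ with support $T$, consider the polyhedron

$$Y_\varsigma:=\{y:\ \varsigma_j(A^Ty)_j\ge\lambda\text{ for }j\in T,\quad|(A^Ty)_j|\le\lambda\text{ for }j\notin T\}.$$

For $y\in Y_\varsigma$, the vector $S_\lambda(A^Ty)$ equals $A_T^Ty-\lambda\varsigma_T$ on $T$ and vanishes elsewhere. Two such vectors $x,x'$ satisfy $(x-x')_T\in\mathcal R(A_T^T)$, and therefore $\|A(x-x')\|\ge\tilde\sigma\|x-x'\|$.

The images of the sets $Y_\varsigma$ under $y\mapsto AS_\lambda(A^Ty)$ are thus finitely many polyhedra covering $\mathcal R(A)$, on each of which $x(\cdot)$ is $1/\tilde\sigma$-Lipschitz. By subdividing segments, $x(\cdot)$ is $1/\tilde\sigma$-Lipschitz on all of $\mathcal R(A)$. The claim follows because $x=x(Ax)$ for $x\in X$. ∎

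For the matrices of compressed sensing, $\mu$ is much larger than $\tilde\sigma$. Condition (b) below is the $\ell_1$-quotient property. The proof adapts to $f$ the argument by which Wojtaszczyk [11] showed that equality constrained $\ell_1$-minimization is robust to noise. Here the residual plays the role of the noise.

**Theorem 3.4.** *Suppose there are $\alpha,\beta,q>0$ such that*

(a) *$\|v\|\le\alpha\|Av\|+\|v\|_1/\sqrt q$ for all $v\in\mathbb R^n$,*

(b) *every $w\in\mathcal R(A)$ can be written as $w=Au$ with $\|u\|_1\le\beta\sqrt q\,\|w\|$.*

*If $\hat x$ satisfies (6) with $s\le q/64$, then*

$$\|x-\hat x\|\le2(\alpha+\beta)\|Ax-b\|\qquad\text{for all }x=S_\lambda(A^Ty),\ y\in\mathbb R^m.$$

*In particular, $\hat x$ solves (1) and $\mu\ge1/(2\alpha+2\beta)$.*

*Proof.* Let $d=x-\hat x$, and choose $u$ by (b) for $w=Ad$. By (a) we have $\|u\|\le(\alpha+\beta)\|Ad\|$, so we may assume $\|u\|\le\|d\|$.

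Since $A(\hat x+u)=Ax$, we have $f(x)\le f(\hat x+u)$. Using (6) and $\|x\|_1\ge\|\hat x\|_1+\|d\|_1-2\|d_S\|_1$, we obtain

$$\lambda\|d\|_1-3\lambda\sqrt s\|d\|+\tfrac12\|d\|^2\ \le\ f(x)-f(\hat x)\ \le\ \lambda\|u\|_1+\lambda\sqrt s\|u\|+\tfrac12\|u\|^2 .$$

Hence $\|d\|_1\le\|u\|_1+4\sqrt s\|d\|$, and (a) yields $\|d\|\le(\alpha+\beta)\|Ad\|+\frac12\|d\|$. This proves the estimate. Applied to the solution of (1), the estimate shows that this solution is $\hat x$. ∎

## 4 Convergence for arbitrary consistent systems

**Theorem 4.1.** *Let $\hat x$ solve (1). Put $w_i=\|a_i\|^2$ for RSK and $w_i=\|a_i\|_{[2N]}^2$ for ERSK, and let*

$$\rho:=\mu^2\min_i\frac{p_i}{w_i}.$$

*Then $0<\rho\le1$, and for all $k$ we have*

$$\mathbb E D_{k+1}\le\Big(1-\frac\rho\kappa\Big)\mathbb E D_k\qquad\text{and}\qquad\mathbb E D_k\le f(\hat x)\,\mathbb P[B_k<J], \tag{8}$$

*where $B_k$ is binomial with parameters $k$ and $\rho$, and $J$ is given by (4). Consequently $\limsup_k(\mathbb ED_k)^{1/k}\le1-\rho$, and for $\epsilon\in(0,1)$*

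$$\mathbb E\|x_k-\hat x\|^2\le2\,\mathbb ED_k\le\epsilon^2\|\hat x\|^2\qquad\text{if}\quad k\ge\frac4\rho\Big(J+\log\frac1\epsilon\Big). \tag{9}$$

*Proof.* Set $\theta_k:=r_k^2/(w_{i_k}\|d_k\|^2)$, and $\theta_k:=1$ if $d_k=0$. Both $d_k$ and $x_k-x_{k+1}$ have at most $2N$ nonzero entries. The Cauchy–Schwarz inequality, the definition of $\mu$ and Lemma 2.1 therefore give

$$0\le\theta_k\le1,\qquad\mathbb E[\theta_k\mid i_0,\dots,i_{k-1}]\ge\rho,\qquad\Delta_k\ge\tfrac12\theta_k\|d_k\|^2. \tag{10}$$

Thus $\rho\le1$, while $\rho>0$ by Lemma 3.3. The first inequality in (8) follows from (10) and Lemma 3.1.

For the second inequality we rescale $D$. Let

$$\omega(t):=\max\{\xi,\psi^{-1}(t)\},\qquad G(t):=\int_0^t\frac{2\,d\tau}{\omega(\tau)^2},\qquad G_k:=G(D_k).$$

The function $G$ is a concave, increasing bijection of $[0,\infty)$. We apply Lemma 3.1 in two cases. If $\|d_k\|\ge\xi$, then $\omega(D_k)\le\|d_k\|$, so $\frac12G'(D_k)\|d_k\|^2\ge1$. If $\|d_k\|<\xi$, then $\omega=\xi$ on $[0,D_k]$, so $\frac12G'(D_k)\|d_k\|^2=2D_k/\xi^2=G_k$. In both cases, concavity and (10) yield

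$$G_{k+1}\le G_k-\theta_k\min\{G_k,1\}=(1-\theta_k)G_k+\theta_k\max\{G_k-1,0\}.$$

Let $\Psi:\mathbb R\to\mathbb R$ be convex, nondecreasing and zero on $(-\infty,0]$. The function $(P\Psi)(t):=(1-\rho)\Psi(t)+\rho\Psi(t-1)$ has the same three properties. The last display and (10) imply $\mathbb E\Psi(G_{k+1})\le\mathbb E(P\Psi)(G_k)$. By induction,

$$\mathbb E\Psi(G_k)\le(P^k\Psi)(G_0)=\mathbb E\Psi(G_0-B_k)\le\Psi(G_0)\,\mathbb P[B_k<G_0].$$

We choose $\Psi=G^{-1}$, extended by zero. It remains to check that $G_0\le J$. Since $D_0\le\psi(\|\hat x\|)$,

$$\begin{aligned}G_0&\le\frac{2\psi(\xi)}{\xi^2}+\int_\xi^{\|\hat x\|}\frac{2\psi'(t)}{t^2}\,dt\\&\le1+\frac{4\lambda}\xi+\int_\xi^{\|\hat x\|}\frac{2\,dt}t+\int_\xi^{\sqrt s\xi}\frac{8\lambda\,dt}{\xi t}+\int_{\sqrt s\xi}^\infty\frac{4\lambda\sqrt s\,dt}{t^2}=J .\end{aligned}$$

This proves (8). The bound on the limit superior follows because $J$ does not depend on $k$. Finally, $\mathbb P[B_k<J]\le e^J\,\mathbb Ee^{-B_k}\le e^{J-\rho k/2}$ and $2f(\hat x)\le\kappa\|\hat x\|^2\le e^J\|\hat x\|^2$, which gives (9). ∎

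For $p_i=\|a_i\|^2/\|A\|_F^2$, Lemma 3.3 gives $\rho\ge\tilde\sigma^2/\|A\|_F^2$. So the one-step factor in (8) is always smaller than (3), and the term $\xi/(2\xi+4\lambda)$ disappears from the asymptotic rate.

**Example 4.2.** Let $A$ be the $n\times n$ identity, $\hat x=(\xi,0,\dots,0)^T$, $p_i=1/n$, and $\lambda=j\xi$ with $j\in\mathbb N$. Then $\rho=1/n$ and $J=8j+1$. The RSK iterate is zero until the first row has been drawn $j+1$ times, and equals $\hat x$ from then on. Hence

$$\mathbb E\|x_k-\hat x\|^2=\xi^2\,\mathbb P[B_k<j+1].$$

The rate $1-\rho$ is attained, and $J$ is of the correct size up to a factor of $8$.

## 5 Convergence for Gaussian systems

We call a matrix *Gaussian* if its entries are independent standard normal variables. Dividing $\hat x$, $b$ and all iterates by $\lambda$, we may assume $\lambda=1$ in the proofs of this section.

### 5.1 Sparsity after shrinkage

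A bound on $\|S_1(z)\|$ limits the number of entries of $z$ that lie well above the threshold. It says nothing about entries just above it. For Gaussian vectors the two numbers are comparable, and we need this fact uniformly.

**Lemma 5.1.** *Let $A\in\mathbb R^{m\times n}$ be Gaussian, $M\ge1$, $\ell\ge\max\{1,\log(n/M)\}$ and $\delta=1/(2\ell)$. Let $Y\subset\mathbb R^m$ be a fixed set with $|Y|\le e^M$. With probability at least $1-2e^{-M}$, the following holds for all $z\in\mathbb R^n$. If, for some $y\in Y$, at most $M$ entries of $z-A^Ty$ exceed $\delta$ in modulus, then*

$$\|S_1(z)\|_0\le C\big(M+\ell^2\|S_1(z)\|^2\big).$$

*Proof.* Let $\nu(z,t):=\#\{j:|z_j|>t\}$, and let $Q(t):=\mathbb P[|g|>t]$ for a standard normal $g$. We use the standard bounds $Q(t)\le e^{-t^2/2}$ and $-Q'(t)/Q(t)\le t+1$ for $t\ge0$.

Fix $y\in Y\setminus\{0\}$ and put $u=1/\|y\|$. The variables

$$U:=\nu(A^Ty,1-\delta),\qquad V:=\nu(A^Ty,1+2\delta)$$

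are binomial with means $nQ((1-\delta)u)$ and $nQ((1+2\delta)u)$. If $\mathbb EU>M$, then $(1-\delta)^2u^2\le2\ell$, so $u^2\le8\ell$ and

$$\log\frac{\mathbb EU}{\mathbb EV}\le3\delta u(2u+1)\le C .$$

In every case, therefore, $\mathbb EU\le C\,\mathbb EV+M$.

We have $\mathbb Ee^{U}\le e^{2\mathbb EU}$ and $\mathbb Ee^{-V}\le e^{-\mathbb EV/2}$. Hence each of the inequalities $U\le2\mathbb EU+2M$ and $V\ge\frac12\mathbb EV-2M$ fails with probability at most $e^{-2M}$. With probability at least $1-2e^{-M}$ we thus have $U\le C(V+M)$ for all $y\in Y$, the case $y=0$ being trivial.

For $z$ and $y$ as in the statement,

$$\|S_1(z)\|_0=\nu(z,1)\le U+M,\qquad V\le\nu(z,1+\delta)+M\le\delta^{-2}\|S_1(z)\|^2+M .$$

Combining these three inequalities proves the lemma. ∎

### 5.2 Underdetermined systems

Let $A$ be Gaussian with $n\ge2m$, and put $L:=\log(en/m)$. With probability at least $1-Ce^{-cm}$, the following known properties hold simultaneously.

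- **(G1)** $c\sqrt n\|y\|\le\|A^Ty\|\le3\sqrt n\|y\|$ for all $y\in\mathbb R^m$.
- **(G2)** $\|A_T\|^2\le C\big(m+|T|\log(en/|T|)\big)$ for all nonempty $T$.
- **(G3)** $\frac m2\|v\|^2\le\|Av\|^2\le2m\|v\|^2$ whenever $\|v\|_0\le c_1m/L$, where $c_1>0$ is absolute.
- **(G4)** Every $w\in\mathbb R^m$ can be written as $w=Au$ with $\|u\|_1\le C\|w\|/\sqrt L$.

Indeed, the singular values of a Gaussian $p\times q$ matrix with $p\le q$ lie within $\sqrt p+t$ of $\sqrt q$ with probability at least $1-2e^{-t^2/2}$ [15, Theorem II.13]. This gives (G1). It also gives (G2), by a union bound with $t^2=2m+4|T|\log(en/|T|)$. Property (G3) is the restricted isometry property [12, Theorem 9.2], and (G4) is the quotient property, see [11] and [12, Theorem 11.19].

**Theorem 5.2.** *There are absolute constants $c,C>0$ with the following property. Let $A\in\mathbb R^{m\times n}$ be Gaussian with $n\ge2m$, and let $1\le s\le cm/L$. Let either $p_i=1/m$ or $p_i=\|a_i\|^2/\|A\|_F^2$. With probability at least $1-Ce^{-cm}$ over $A$, the following holds for all $\lambda>0$ and all $\hat x\ne0$ satisfying (6), with $b=A\hat x$.*

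(a) *The vector $\hat x$ solves (1), and we have $\mu\ge c\sqrt m$ and $N\le CmL$.*

(b) *The estimates (8) and (9) hold with $J\le C\kappa\log(es)$ and*

$$\rho\ge\frac cn\quad\text{for RSK},\qquad\qquad\rho\ge\frac c{mL^2}\quad\text{for ERSK}.$$

(c) *For RSK we also have $\mathbb ED_{k+1}\ge(1-CL^2/n)\,\mathbb ED_k$ for all $k$.*

*The expectations are taken over the indices only.*

*Proof.* Assume (G1)–(G4). We first verify the hypotheses of Theorem 3.4. Let $h=\lfloor c_1m/L\rfloor$. If $c$ is small enough, then $h\ge576s$ and $h\ge c_1m/(2L)$.

Split $v\in\mathbb R^n$ into blocks $v^0,v^1,\dots$ of $h$ entries, in order of decreasing modulus. Then $\sum_{j\ge1}\|v^j\|\le\|v\|_1/\sqrt h$, and (G3) gives

$$\|v\|\le\sqrt{2/m}\,\|Av^0\|+\sum_{j\ge1}\|v^j\|\le\sqrt{2/m}\,\|Av\|+\frac{3\|v\|_1}{\sqrt h}.$$

Together with (G4), this shows that Theorem 3.4 applies with $q=h/9$ and $\alpha,\beta\le C/\sqrt m$. Hence $\hat x$ solves (1) and $\mu\ge c\sqrt m$.

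Next we bound $N$. If $z=A^Ty$ and $D(z)\le f(\hat x)$, then (7) and (G1) place $y$ in a ball whose radius is an absolute constant. Let $\delta=1/(2L)$, and let $Y$ be a fixed net of this ball with mesh $\frac\delta3\sqrt{m/n}$ and

$$|Y|\le\big(CL\sqrt{n/m}\big)^m\le e^{CmL}.$$

The point $y'\in Y$ nearest to $y$ satisfies $\|z-A^Ty'\|^2\le\delta^2m$. So at most $m$ entries of $z-A^Ty'$ exceed $\delta$ in modulus. Lemma 5.1 with $M=CmL$ and $\ell=L$, combined with (7), gives

$$\|S_1(z)\|_0\le C(mL+sL^2)\le CmL .$$

The event on which this holds does not depend on $\hat x$. This proves (a).

By (G1) we have $cn\le\|a_i\|^2\le9n$, and hence $c/m\le p_i\le C/m$. The function $t\mapsto t\log(en/t)$ is at most $mL$ on $[1,m]$ and at most $tL$ on $[m,n]$. So (G2) and (a) imply

$$\|a_i\|_{[2N]}^2\le\max_{|T|\le2N}\|A_T\|^2\le CmL^2. \tag{11}$$

The bounds on $\rho$ in (b) follow. The bound on $J$ follows from $\|\hat x\|/\xi\le\kappa\sqrt s$.

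Finally, for RSK, Lemma 2.1(a), (11) and (5) yield

$$\mathbb E[\Delta_k\mid i_0,\dots,i_{k-1}]\le\frac{C\|Ad_k\|^2}{mn}\le\frac{CL^2}n\|d_k\|^2\le\frac{CL^2}nD_k ,$$

which is (c). ∎

**Remark 5.3.** For $m$ of the order $s\log(en/s)$, ERSK needs

$$O\Big(s\log^3(en/s)\,\big(\kappa\log(es)+\log\tfrac1\epsilon\big)\Big)$$

steps. The bound on $N$ cannot be deduced from the restricted isometry property alone. If all entries of $A$ are $\pm1$ and $b_{i_0}\ne0$, then the first ERSK iterate already has $n$ nonzero entries.

### 5.3 Systems with many rows

For large $m$, a net of a Euclidean ball in $\mathbb R^m$ is too big. We show instead that the sum of the step lengths is small, so that the coefficient vector of $z_k$ essentially stays in a small $\ell_1$-ball.

A step along a row that has not been used before is a step of Random Pursuit [16] for the function $D$. The next lemma bounds its length by the relative decrease that it achieves. It is motivated by the length bounds for descent curves in [17].

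**Lemma 5.4.** *Let $z,v\in\mathbb R^n$ satisfy $D(z)>0$ and $D(z-v)=0$. For a standard normal vector $a\in\mathbb R^n$, let $t(a)$ be the minimizer of $t\mapsto D(z-ta)$ of least modulus, and let $\Delta(a):=D(z)-D(z-t(a)a)$. Then for every $B>0$*

$$\mathbb E\min\{|t(a)|,B\}\le\mathbb E\Big[\big(B+|\langle a,v\rangle|\big)\frac{\Delta(a)}{D(z)}\Big].$$

*Proof.* The number $\tau=\tau(a):=\max\{t(a),0\}$ minimizes $D(z-ta)$ over $t\ge0$. Let $\phi(a)$ be this minimum, and put $F(a):=D(z)-\phi(a)\in[0,D(z)]$. For $h>0$ we have the identity

$$z-\frac{\tau}{1+h\tau}(a+hv)=\frac1{1+h\tau}(z-\tau a)+\frac{h\tau}{1+h\tau}(z-v).$$

Convexity of $D$ gives $\phi(a+hv)\le\phi(a)/(1+h\tau)$. Rearranging, and shifting the Gaussian density, we obtain

$$\mathbb E\frac{\tau\phi(a)}{1+h\tau}\le\mathbb E\frac{F(a+hv)-F(a)}h=\mathbb E\Big[F(a)\,\frac{e^{h\langle a,v\rangle-h^2\|v\|^2/2}-1}h\Big].$$

Let $h\searrow0$, using monotone convergence on the left and dominated convergence on the right. This gives $\mathbb E[\tau\phi]\le\mathbb E[F\langle a,v\rangle]$. Since $D(z)\min\{\tau,B\}\le\tau\phi+BF$, it follows that

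$$D(z)\,\mathbb E\min\{\tau,B\}\le\mathbb E\big[(B+|\langle a,v\rangle|)F(a)\big].$$

Now add the same inequality for $-a$. One of $\tau(a),\tau(-a)$ equals $|t(a)|$ and the other is zero, and $F(a)+F(-a)=\Delta(a)$. ∎

**Theorem 5.5.** *There is an absolute constant $C_0$ with the following property. Fix $\epsilon\in(0,1)$, $\lambda>0$ and $\hat x\ne0$ satisfying (6), and put $\ell:=\log(C_0n\kappa/\epsilon)$. Let $A\in\mathbb R^{m\times n}$ be Gaussian with $m\ge C_0^2s\kappa^2\ell^{13}$, let $b=A\hat x$, and let $p_i=1/m$. With probability at least $9/10$ over $A$ and the indices, the iterates of ERSK satisfy*

$$\|x_k-\hat x\|\le\epsilon\|\hat x\|\qquad\text{for all }k\ge K:=\lceil C_0\,s\,\kappa\,\ell^{10}\rceil .$$

*Proof.* The constants $c,C$ in this proof do not depend on $C_0$, which is taken large. Note that $\log K\le C\ell$.

*Step 1: Setup.* Call a step $k<K$ *fresh* if $i_k\notin\{i_0,\dots,i_{k-1}\}$. The expected number of other steps is at most $K^2/(2m)\le2s\ell^7$. With probability at least $0.99$ their number is therefore at most $200s\ell^7\le K/2$. We condition on an index sequence with this property.

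The indices are independent of $A$, so the submatrix $\bar A$ of the at most $K$ rows that are used is still Gaussian. In a fresh step, $a_{i_k}$ is independent of $z_0,\dots,z_k$. With probability at least $0.99$, all entries of $\bar A$ are bounded in modulus by $H:=C\sqrt\ell$.

Let $\sigma$ be the first $k\le K$ with $D_k\le\frac12\epsilon^2\|\hat x\|^2$, and put $\sigma=K$ if there is none. Then $\sigma\ge1$. We use $\Delta_k/D_k\le\log(D_k/D_{k+1})$ for $k<\sigma-1$, and $\Delta_k/D_k\le1$ for $k=\sigma-1$. Since $D_0\le\frac\kappa2\|\hat x\|^2$, this gives the deterministic bound

$$\sum_{k<\sigma}\frac{\Delta_k}{D_k}\le1+\log\frac\kappa{\epsilon^2}\le2\ell. \tag{12}$$

*Step 2: The fresh steps have small total length.* Let $\hat z_k$ equal $\hat x+\operatorname{sign}\hat x$ on $S$, and $z_k-x_k$ outside $S$. Then $D(\hat z_k)=0$ by (5). By (7), the vector $v_k:=z_k-\hat z_k$ satisfies $\|v_k\|\le\|d_k\|+2\sqrt s\le4\sqrt s$.

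The event $\{k<\sigma\}$ and the vector $v_k$ depend only on the earlier rows. We apply Lemma 5.4 conditionally on these rows, and then use (12):

$$\mathbb E\sum_{k<\sigma,\ k\text{ fresh}}\min\{|t_k|,16\}\le2\ell\cdot\mathbb E\max_{k\text{ fresh}}\big(16+|\langle a_{i_k},v_k\rangle|\big)\le C\sqrt s\,\ell^{3/2}.$$

The last inequality holds because each $\langle a_{i_k},v_k\rangle$ is conditionally centered normal with variance at most $16s$. By Markov's inequality, with probability at least $0.99$ the sum on the left is at most $R:=C\sqrt s\,\ell^{3/2}$.

*Step 3: The iterates are sparse.* We claim that, outside a further event of probability at most $0.02$,

$$\|x_k\|_0\le Cs\ell^8\qquad\text{for all }k\le\sigma. \tag{13}$$

This is trivial if $n\le\ell^8$. Otherwise all rows of $\bar A$ have norm at least $\sqrt n/2$, with probability at least $1-Ke^{-cn}\ge0.99$. By (7), all steps $k<K$ then satisfy $|t_k|\le16$. For $k\le\sigma$ we can therefore write

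$$z_k=\bar A^T(y'+y''),$$

where $\|y'\|_1\le R$ and $y''$ is a sum of at most $200s\ell^7$ vectors $t\mathbf e_i$ with $|t|\le16$. Here the $\mathbf e_i$ are the standard unit vectors.

Let $\delta=1/(2\ell)$. We approximate $y'$ by Maurey's empirical method [18]. The vector $y'$ is the mean of a random vector with values in $\{0,\pm R\mathbf e_i\}$. Let $\tilde y'$ be the average of $h$ independent copies. By Hoeffding's inequality, a given entry of $\bar A^T(y'-\tilde y')$ exceeds $\delta/2$ in modulus with probability at most

$$2\exp\Big(-\frac{h\delta^2}{8R^2H^2}\Big).$$

This is less than $1/n$ for a suitable $h=\lceil Cs\ell^7\rceil\ge200s\ell^7$. So some realization satisfies $\|\bar A^T(y'-\tilde y')\|_\infty\le\delta/2$.

In $y''$ we round each coefficient $t$ towards zero to a multiple of $\delta/(2hH)$. The resulting vector $\tilde y''$ satisfies $\|\bar A^T(y''-\tilde y'')\|_\infty\le\delta/2$.

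The set $Y$ of all sums $\tilde y'+\tilde y''$ of this form does not depend on $\bar A$, and

$$|Y|\le(2K+1)^h\,(CKhH\ell)^h\le e^{Cs\ell^8}.$$

Lemma 5.1 with $M=Cs\ell^8$, together with $\|x_k\|^2\le9s$, now gives (13).

*Step 4: Conclusion.* For fresh $k$ put $g_k:=\langle a_{i_k},d_k/\|d_k\|\rangle$, using a fixed unit vector if $d_k=0$. These are at least $K/2$ independent standard normal variables. Hence $\sum g_k^2\ge K/4$ with probability at least $0.99$.

All events used so far hold together with probability at least $0.94$. Suppose that they hold and that $D_K>\frac12\epsilon^2\|\hat x\|^2$. Then $\sigma=K$. For every fresh $k$, Lemma 2.1(b), (13) and Lemma 3.1 give

$$\frac{\Delta_k}{D_k}\ge\frac{g_k^2\|d_k\|^2}{Cs\ell^8H^2D_k}\ge\frac{g_k^2}{Cs\kappa\ell^9}.$$

Summing and using (12), we obtain $2\ell\ge C_0\ell/C$, which is false for large $C_0$. Therefore $\|x_k-\hat x\|^2\le2D_K\le\epsilon^2\|\hat x\|^2$ for all $k\ge K$. ∎

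Together, the two theorems give a bound that does not involve $m$.

**Corollary 5.6.** *Let $\epsilon,\lambda,\hat x,\ell$ be as in Theorem 5.5, and assume $n\ge2C_0^2s\kappa^2\ell^{13}$. Let $A$ be Gaussian with any number $m\ge Cs\log(en/s)$ of rows, and let $b=A\hat x$. With probability at least $9/10$, ERSK with $p_i=1/m$ satisfies $\|x_k-\hat x\|\le\epsilon\|\hat x\|$ for all $k\ge Cs\kappa^3\ell^{16}$.*

*Proof.* If $m\ge C_0^2s\kappa^2\ell^{13}$, this follows from Theorem 5.5. Otherwise $2m\le n$ and $s\le cm/L$, so Theorem 5.2 applies. Its failure probability is at most $1/20$ if the constant in the lower bound on $m$ is large. By (9) we have $2\mathbb ED_k\le(\epsilon/5)^2\|\hat x\|^2$ for some

$$k\le CmL^2\kappa\ell\le Cs\kappa^3\ell^{16}.$$

Markov's inequality and the monotonicity of $D_k$ finish the proof. ∎

For comparison, consider the standard Randomized Kaczmarz method with $p_i=1/m$. Its $k$-th iterate lies in the span of at most $k$ Gaussian rows, so its mean squared error is at least $(1-k/n)\|\hat x\|^2$, whatever the number of rows.

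## 6 Conclusion

For every consistent system, the ratio $\lambda/\xi$ only delays the onset of the linear rate $1-\rho$. For underdetermined Gaussian systems, the exponentially small constant in the known rate can be replaced by one of order $1/n$ for RSK, and this order is correct up to logarithms. With exact steps, the ambient dimension enters only through logarithms. For bounded $\kappa$ the iteration count is then nearly linear in $s$, and fewer than $s$ equations do not determine an $s$-sparse vector. Theorem 3.4 holds for all points $S_\lambda(A^Ty)$, so it is also available for the analysis of block, averaged and accelerated variants.

Some questions remain open. We have not optimized the powers of $\ell$ in Section 5.3, and we do not know whether $\kappa^3$ can be replaced by $\kappa$ in Corollary 5.6. The sparsity bounds rely on the Gaussian distribution, and noisy data and the nuclear norm problem of [1] are not covered.

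## References

[1] F. Schöpfer, D. A. Lorenz. Linear convergence of the Randomized Sparse Kaczmarz method. arXiv:1610.02889, 2016.

[2] F. Schöpfer, D. A. Lorenz. Linear convergence of the randomized sparse Kaczmarz method. *Math. Program.* 173 (2019), 509–536.

[3] D. A. Lorenz, F. Schöpfer, S. Wenger. The linearized Bregman method via split feasibility problems: analysis and generalizations. *SIAM J. Imaging Sci.* 7 (2014).

[4] D. A. Lorenz, S. Wenger, F. Schöpfer, M. Magnor. A sparse Kaczmarz solver and a linearized Bregman method for online compressed sensing. arXiv:1403.7543, 2014.

[5] T. Strohmer, R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. *J. Fourier Anal. Appl.* 15 (2009).

[6] M.-J. Lai, W. Yin. Augmented $\ell_1$ and nuclear-norm models with a globally linearly convergent algorithm. *SIAM J. Imaging Sci.* 6 (2013).

[7] L. Tondji, D. A. Lorenz. Faster randomized block sparse Kaczmarz by averaging. arXiv:2203.10838, 2022.

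[8] L. Tondji, I. Necoara, D. A. Lorenz. Acceleration and restart for the randomized Bregman-Kaczmarz method. *Linear Algebra Appl.* 699 (2024), 508–538.

[9] L. Zhang, J. Zeng, H. Wang, H. Zhang. Adaptive momentum via minimal dual function for accelerating randomized sparse Kaczmarz. arXiv:2603.29276, 2026.

[10] Y. Shmalo. Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem. arXiv:2607.06249, 2026.

[11] P. Wojtaszczyk. Stability and instance optimality for Gaussian measurements in compressed sensing. *Found. Comput. Math.* 10 (2010).

[12] S. Foucart, H. Rauhut. *A Mathematical Introduction to Compressive Sensing.* Birkhäuser, 2013.

[13] H. Jeong, D. Needell. Linear convergence of reshuffling Kaczmarz methods with sparse constraints. arXiv:2304.10123, 2023.

[14] A. Juditsky, A. Kulunchakov, H. Tsyntseus. Sparse recovery by reduced variance stochastic approximation. arXiv:2006.06365, 2020.

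[15] K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I, North-Holland, 2001.

[16] S. U. Stich, C. L. Müller, B. Gärtner. Optimization of convex functions with Random Pursuit. arXiv:1111.0194, 2011.

[17] P. Manselli, C. Pucci. Maximum length of steepest descent curves for quasi-convex functions. *Geom. Dedicata* 38 (1991), 211–227.

[18] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–1981.
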